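\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ci}{\mathcal I}
\newcommand{\cb}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\ch}{\mathcal H}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\fk}{\mathfrak K}
\newcommand{\sm}{\mathsf M}
\newcommand{\hk}{\widehat K}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
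{\large\textbf{The exact Hurst range of the fractional $K$-rough path}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} We consider the one-dimensional heat equation with a non-linear perturbation driven by a fractional sheet of Hurst indexes $(H_1,H_2)$. Deya constructed the renormalized $K$-rough path of this model for $2H_1+H_2>\frac32$. We prove that it exists on the whole domain $2H_1+H_2>\frac54$, with no other restriction on the indexes, and that its second-order component diverges everywhere else. Within this domain, the Skorohod representation holds if and only if $H_1>\frac14$. The same extra condition is necessary and sufficient when several independent sheets drive the equation.}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
\partial_tY=\partial_x^2Y+F(x,Y)\,\dot B,\qquad Y(0,\cdot)=\Psi,\qquad t\ge0,\ x\in\R,
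\end{equation}
where $\dot B=\partial_t\partial_xB$ and $B$ is a fractional sheet with indexes $H_1\in(0,1)$ in time and $H_2\in(0,1)$ in space. Thus $\dot B$ is the centered stationary Gaussian distribution with spectral density
\[
\mu(\xi,\eta)=c_{H_1,H_2}^2\,|\xi|^{1-2H_1}|\eta|^{1-2H_2},
\]
and it has every parabolic regularity $\alpha<2H_1+H_2-3$.

The theory of regularity structures \cite{Ha14} reduces \eqref{eq} to the construction of finitely many polynomial functionals of $\dot B$, which Deya calls a $K$-rough path. He carried out this construction for $2H_1+H_2>\frac53$ in \cite{De16}. In \cite{De17} he reached $2H_1+H_2>\frac32$ and represented the components by Skorohod integrals. The equation remains subcritical as long as $2H_1+H_2>1$, and our purpose is to determine how far into this domain the construction goes.

\smallskip
$\bullet$ The renormalized $K$-rough path exists whenever $2H_1+H_2>\frac54$ (Theorem \ref{main}). Near the boundary it has components of order seven. We deduce the convergence of the renormalized solutions of \eqref{eq}.

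\smallskip
$\bullet$ When $2H_1+H_2\le\frac54$, the second-order component diverges in probability whatever constants are subtracted (Theorem \ref{sharp}).

\smallskip
$\bullet$ The domain contains points with $\frac18<H_1\le\frac14$. There the convergence relies on a cancellation which is specific to a single sheet. For several independent sheets, the exact range is $\{2H_1+H_2>\frac54,\ H_1>\frac14\}$, in line with the threshold of Coutin and Qian \cite{CQ}. This is also the exact range of the Skorohod representation (Theorem \ref{sko}).

\smallskip
Let us compare these statements with what is known. The white noise $H_1=H_2=\frac12$ was treated by Hairer and Pardoux \cite{HP}. For $H_1=\frac12$, It\^o calculus reaches $H_2>\frac14$ \cite{HHLNT}. The fractional $K$-rough path was extended to higher dimensions, at second order, in \cite{CDOT}. The renormalized linear equation was recently studied in \cite{De26}, again above $\frac32$.

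General convergence theorems for renormalized models are also available. That of Chandra and Hairer \cite{CH} requires the covariance to be controlled by a power of the parabolic distance, whereas $|t|^{2H_1-2}|x|^{2H_2-2}$ is singular along the axes. Those of Hairer and Steele \cite{HS} and of Bailleul and Hoshino \cite{BH} assume a spectral gap inequality in a parabolic Sobolev norm; see \cite{LOTT} for the origin of the method and \cite{GT} for isotropic long-range noises. The triangle $\{H_1,H_2\le\frac12,\ 2H_1+H_2>\frac54\}$ is within their scope, and we claim no novelty for existence there. If one index exceeds $\frac12$, then $\mu$ is unbounded near an axis and the inequality fails. Even if low frequencies are disregarded, such a norm only detects $\min(H_i,\frac12)$, which would impose $H_1>\frac38$ and $H_2>\frac14$. Moreover, by Theorem \ref{sharp}, no argument that applies equally to several noises can reach $H_1\le\frac14$.

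The number $\frac54$ has appeared before for the \emph{linear} equation in the Skorohod sense. It was found as a necessary condition for $H_1>\frac12$ by Chen and Hu \cite{ChHu}. Liu, Hu and Wang \cite{LHW} proved that, for $H_1\ge\frac12>H_2$, it characterizes the square integrability of all the chaoses. For $H_1<\frac12\le H_2$, the sufficient condition of X.~Chen \cite{Chen} is $4H_1+H_2>2$.

\smallskip
Our proof adds the dyadic pieces of the heat kernel one at a time, from small to large scales, and fixes the expectations at the largest scale. This scheme is taken from the flow approach of Kupiainen \cite{Ku} and Duch \cite{Du}; see also \cite{CF}. As in \cite{LOTT,HS}, we bound variances by the Poincar\'e inequality. What allows us to handle the anisotropic noise is that each increment of the flow is a \emph{local} functional. A support argument then gives a gain under averaging, and this gain suffices from order four on. Orders two and three are computed in Fourier variables. All the bounds are uniform over a class of noises, and convergence follows from them by polynomial interpolation.

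\smallskip
We approximate the noise by $\dot B^n=m_n(D)\dot B$. The Fourier multipliers $m_n$ are assumed to be rapidly decreasing and even in $\eta$, to preserve real functions, and to satisfy
\begin{equation}\label{adm}
|1-m_n(\xi,\eta)|\lesssim\min\big(1,\,2^{-n}(1+|\xi|^{1/2}+|\eta|)\big).
\end{equation}
We call such approximations \emph{admissible}. They include the cut-off to $[-2^{2n},2^{2n}]\times[-2^n,2^n]$ used in \cite{De17}, and the usual mollifications that are even in space.

Section \ref{s2} contains the definitions and the main statements. Section \ref{s3} decomposes the $K$-rough path along scales, and Section \ref{s4} proves its convergence. Section \ref{s5} deals with the Skorohod representation and with optimality. Two deterministic estimates are proved in the appendix.

\section{$K$-rough paths and main results}\label{s2}

\textbf{Notations.} From now on $x=(x_0,x_1)$, $y$, $z$ denote space-time points. We set $\|x\|=\max(|x_0|^{1/2},|x_1|)$, $|k|=2k_0+k_1$ for $k\in\N^2$, and $\varphi_x^\ell(y)=2^{3\ell}\varphi(2^{2\ell}(y_0-x_0),2^\ell(y_1-x_1))$. For a frequency $p=(\xi,\eta)$ we put $\jp p=1+|\xi|^{1/2}+|\eta|$, so that $\jp{p+p'}\le\jp p\jp{p'}$. We write $\widehat g(p)=\int e^{-\imath p\cdot z}g(z)dz$ and $\|g\|_\nu^2=\int|\widehat g|^2\nu$. Finally,
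\[
\beta_0:=2H_1+H_2-1 .
\]

We fix a localized heat kernel $K=\sum_{\ell\ge0}K_\ell$, with $K_\ell(x)=2^\ell K_0(2^{2\ell}x_0,2^\ell x_1)$. The function $K_0$ is smooth, supported in $[0,1]\times[-1,1]$, even in $x_1$, and annihilates the polynomials of degree at most $3$. The heat kernel differs from $K$ by a smooth function. Such a $K$ is given by \cite[Lemma 5.5]{Ha14}, after symmetrization in $x_1$. As in \cite{De17},
\[
K^{(1)}_{x,y}=K(y-\cdot)-K(x-\cdot),\qquad K^{(2)}_{x,y}=K^{(1)}_{x,y}-(y_1-x_1)(D^{(0,1)}K)(x-\cdot).
\]

\subsection{$K$-rough paths}
We allow $d\ge1$ noises, equation \eqref{eq} being the case $d=1$. Fix
\begin{equation}\label{alpha}
-\tfrac74<\alpha<-1,\qquad \tfrac{2}{\alpha+2}\notin\N .
\end{equation}
A \emph{tree} $T$ is a finite rooted tree, with root $o$ and $N_T$ vertices, each vertex having a colour in $\{1,\dots,d\}$. An edge $e$ goes from a parent $e_-$ to a child $e_+$, and $T_e$ is the tree formed by $e_+$ and its descendants. A \emph{decorated tree} $\tau$ also carries a multi-index $k_v\in\N^2$ at each vertex. It is written recursively as $\tau=\Xi_aX^k\ci(\tau_1)\cdots\ci(\tau_m)$, where $a$ and $k$ are the colour and the multi-index of the root. Degrees are additive under products, with $|\Xi_a|=\alpha$, $|X^k|=|k|$ and $|\ci(\tau)|=|\tau|+2$. Hence
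\[
|\tau|=N_T(\alpha+2)-2+\sum_v|k_v| .
\]
By \eqref{alpha}, $|\tau|\notin\{-1,0\}$, and $|\tau|<0$ implies $N_T\le7$. All the trees below have at most seven vertices.

Let $\ct$ be the set of decorated trees of negative degree. Let $\cu$ consist of the monomials $X^k$ and of the products $X^k\prod\ci(\tau_i)$ of degree less than $2$, and let $\mathscr T$ be the span of $\ct\cup\cu$. We denote by $\mathcal G$ the group of multiplicative linear maps $\Gamma$ of $\mathscr T$ which fix each $\Xi_a$, translate $X$, and are such that $\Gamma\ci(\tau)-\ci(\Gamma\tau)$ is a polynomial of degree less than $|\tau|+2$.

\begin{definition}[$K$-rough path]\label{def}
A $K$-rough path of order $\alpha$ above the distributions $\zeta_1,\dots,\zeta_d$ is a pair $\mathbf X=(\Pi,\Gamma)$ of linear maps $\Pi_x:\mathscr T\to\mathcal D'(\R^2)$ and elements $\Gamma_{xy}\in\mathcal G$ with the following properties.

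\noindent$(i)$ The $K$-Chen relations $\Pi_y=\Pi_x\Gamma_{xy}$ and $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$ hold.

\noindent$(ii)$ One has $\Pi_x\mathbf 1=1$, $\Pi_x\Xi_a=\zeta_a$ and $\Pi_x(X^k\tau)=(\cdot-x)^k\Pi_x\tau$. The map $\Pi_x$ is multiplicative on $\cu$, and
\begin{equation}\label{integ}
\Pi_x\ci(\tau)(y)=\Pi_x\tau\big(K^{(1)}_{x,y}\big)\ \text{ if }|\tau|<-1,\qquad \Pi_x\ci(\tau)(y)=\Pi_x\tau\big(K^{(2)}_{x,y}\big)\ \text{ if }|\tau|>-1 .
\end{equation}

\noindent$(iii)$ For every compact set $\fk$,
\[
\|\mathbf X\|_{\alpha;\fk}:=\max_{|\tau|<2}\Big\{\sup_{x\in\fk,\,\ell\ge0,\,\varphi}2^{\ell|\tau|}|\Pi_x\tau(\varphi^\ell_x)|+\sup_{x\neq y\in\fk,\ \gamma<|\tau|}\frac{|\Gamma_{xy}\tau|_\gamma}{\|x-y\|^{|\tau|-\gamma}}\Big\}<\infty .
\]
Here $\varphi$ runs over the functions supported in the unit ball with $\|\varphi\|_{\mathcal C^2}\le1$, and $|\cdot|_\gamma$ is the norm of the component of degree $\gamma$.
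\end{definition}

In other words, $\mathbf X$ is a model realizing $K$ in the sense of \cite{Ha14}. The same expression applied to a difference defines $\|\mathbf X;\mathbf X'\|_{\alpha;\fk}$, and these pseudo-distances make the set of $K$-rough paths complete. For $d=1$ and $\alpha\in(-\frac32,-\frac43)$, the four components in \cite{De17} are the images under $\Pi_x$ of $\Xi$, $\Xi\ci(\Xi)$, $\Xi\ci(\Xi\ci(\Xi))$ and $\Xi\ci(\Xi)^2$.

Now let $\zeta=(\zeta_1,\dots,\zeta_d)$ be smooth, and let $c=(c_T)$ be constants indexed by the trees with $N_T\ge2$. Set $w_T=\zeta_a$ if $T$ is a single vertex of colour $a$, and $w_T=-c_T$ otherwise. Together with $(ii)$, the following recursion defines $\Pi_x$:
\begin{equation}\label{rec}
\Pi_x\tau=\sum_{S\ni o}w_S\prod_{v\in S}(\cdot-x)^{k_v}\prod_{e\in\partial S}\Pi_x\ci(\tau_e).
\end{equation}
The sum runs over the subtrees $S$ of $T$ containing the root, $\partial S$ is the set of edges leaving $S$, and $\tau_e$ is $T_e$ with its decorations. The canonical $K$-rough path corresponds to $c=0$. Formula \eqref{rec} is a special case of the recursive renormalization of \cite{Br}. We check the next lemma directly in Section \ref{s3}.

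\begin{lemma}[Renormalization]\label{renorm}
These formulas define a $K$-rough path above $\zeta$, denoted by $\mathrm{Renorm}(\zeta,c)$.
\end{lemma}

A \emph{smooth noise} is a $d$-tuple $\zeta$ of independent centered stationary Gaussian fields, whose spectral densities $\nu_a$ are even in $\eta$ and have finite moments of all orders. For such a noise we choose the constants by the BPHZ prescription \cite{BHZ}. Namely, we define the stationary fields $Z_T$ and the constants $c_T=c_T(\zeta)$ inductively by
\begin{equation}\label{bphz}
Z_T=\sum_{S\ni o}w_S\prod_{e\in\partial S}K*Z_{T_e},\qquad
\begin{cases}\E Z_T(0)=0&\text{if }N_T\beta_0\le2,\\ c_T=0&\text{if }N_T\beta_0>2.\end{cases}
\end{equation}
This determines $c_T$, since the term $S=T$ equals $-c_T$. We write $\widehat{\mathbf X}(\zeta)=\mathrm{Renorm}(\zeta,c(\zeta))$.

By induction, $c_T(\zeta)$ is homogeneous in $\zeta_a$, of degree equal to the number of vertices of colour $a$. It only depends on the law of $\zeta$, so it vanishes when one of these numbers is odd.

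\subsection{Main results}
Let $\dot B=(\dot B_1,\dots,\dot B_d)$ be made of independent fractional noises with indexes $(H_1,H_2)$, and let $\dot B^n$ be an admissible approximation. Set $\widehat{\mathbf B}^n=(\Pi^n,\Gamma^n):=\widehat{\mathbf X}(\dot B^n)$ and $c_T^n:=c_T(\dot B^n)$.

\begin{theorem}[Existence]\label{main}
Assume that
\begin{equation}\label{H}
2H_1+H_2>\tfrac54,\qquad\text{and, if }d\ge2,\text{ that }H_1>\tfrac14 .
\end{equation}
Let $\alpha<2H_1+H_2-3$ satisfy \eqref{alpha}. There are $\kappa>0$ and a random $K$-rough path $\widehat{\mathbf B}=(\widehat\Pi,\widehat\Gamma)$ of order $\alpha$ above $\dot B$ such that, for every admissible approximation, every compact set $\fk$ and every $q\ge1$,
\[
\E\big[\|\widehat{\mathbf B}^n;\widehat{\mathbf B}\|_{\alpha;\fk}^q\big]^{1/q}\lesssim2^{-\kappa n}.
\]
In particular $\widehat{\mathbf B}^n\to\widehat{\mathbf B}$ almost surely.
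\end{theorem}

For $d=1$ and $\frac32<2H_1+H_2\le2$, only the two-vertex tree has a non-zero constant, equal to $\int\hk|m_n|^2\mu$. We then recover the sequence considered in \cite{De17}.

\begin{theorem}[Optimality]\label{sharp}
Let $\psi\neq0$ be a smooth compactly supported function, let $x\in\R^2$, and set
\[
Q^n_{ab}=\int\psi(y)\,\dot B_b^n\big(K^{(1)}_{x,y}\big)\,\dot B^n_a(y)\,dy .
\]
Assume that $2H_1+H_2\le\frac54$, or that $H_1\le\frac14$ and $a\ne b$. Then $|Q_{ab}^n-c_n|\to\infty$ in probability, for every real sequence $(c_n)$.
\end{theorem}

In the next statement $d=1$. We denote by $\ch$ the completion of the test functions under $\|\cdot\|_\mu$, and by $D$ and $\delta^B$ the Malliavin derivative and the Skorohod integral associated with $\dot B$ \cite{Nu}.

\begin{theorem}[Skorohod representation]\label{sko}
In the setting of Theorem \ref{main}, let $\psi\neq0$ be smooth and compactly supported, and let $x\in\R^2$.

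\noindent$(i)$ Let $H_1>\frac14$ and $\tau=\Xi\sigma\in\ct$. Then $\psi\,\widehat\Pi_x\sigma\in\mathbb D^{1,2}(\ch)$ and
\[
\widehat\Pi_x\tau(\psi)=\delta^B\big(\psi\,\widehat\Pi_x\sigma\big)+L_x^\tau(\psi).
\]
The trace term $L_x^\tau(\psi)$ lies in the sum of the chaoses of order at most $N_T-2$, and it is the limit in $L^2(\Omega)$ of
\[
L_x^{\tau,n}(\psi)=\int\psi(z)\Big\{\big\langle D(\Pi_x^n\sigma(z)),D\dot B^n(z)\big\rangle_\ch-\sum_{S\ni o,\,N_S\ge2}c^n_S\prod_{v\in S}(z-x)^{k_v}\prod_{e\in\partial S}\Pi^n_x\ci(\tau_e)(z)\Big\}dz .
\]

\noindent$(ii)$ If $H_1\le\frac14$, then $\psi\,\dot B(K^{(1)}_{x,\cdot})\notin L^2(\Omega;\ch)$. Thus the second-order integrand is already outside the domain of $\delta^B$.
\end{theorem}

For a tree $T$, let $\mathfrak S(T)$ be its number of automorphisms and set $F_T=\prod_{v\in T}\partial_2^{\,\mathrm{ch}(v)}F$, where $\mathrm{ch}(v)$ is the number of children of $v$.

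\begin{corollary}[Application to the equation]\label{cor}
Let $d=1$ and $2H_1+H_2>\frac54$. Let $F$ be smooth, bounded with all its derivatives, and zero when its first argument is outside a compact set. Let $\Psi$ be bounded and continuous, and let $Y^n$ be the classical solution of
\begin{equation}\label{reneq}
\partial_tY^n=\partial_x^2Y^n+F(\cdot,Y^n)\,\dot B^n-\sum_{N_T\in\{2,4,6\}}\frac{c^n_T}{\mathfrak S(T)}\,F_T(\cdot,Y^n),\qquad Y^n(0,\cdot)=\Psi .
\end{equation}
There are a random time $t_*>0$ and a random field $Y$, neither of which depends on the admissible approximation, such that almost surely $Y^n\to Y$ uniformly on $[0,t]\times\R$ for every $t<t_*$.
\end{corollary}

\begin{proof}
Take $\gamma\in(-\alpha,2)$ so close to $-\alpha$ that no decorated tree has its degree in $[0,\gamma+\alpha]$. We use the deterministic theory of \cite[Theorem 7.8 and Corollary 7.12]{Ha14}; see \cite[Section 3]{HP} for smooth non-linearities, and \cite[Section 2]{De16} for the replacement of periodicity by the support condition on $F$. Since $\alpha>-2$, it provides for every $K$-rough path a unique maximal solution $U\in\mathcal D^{\gamma,0}$ of the lifted mild equation. Its reconstruction depends continuously on the $K$-rough path, uniformly on $[0,t]\times\R$ for every $t$ before the explosion time. By Theorem \ref{main}, it only remains to identify the equation solved by the reconstruction $u$ associated with $\widehat{\mathbf B}^n$. This is a simple instance of \cite{BCCH}, which we verify directly.

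Let $a_\tau$ be the coefficient of $\tau$ in $F(\cdot,U)\Xi$. The lifted equation shows that $U$ is the sum of $u\mathbf 1$, of a multiple of $X^{(0,1)}$, and of the terms $a_\tau\ci(\tau)$. By Taylor's formula and induction, $a_T=F_T(\cdot,u)/\mathfrak S(T)$ for every undecorated $T\in\ct$. The reconstruction of $F(\cdot,U)\Xi$ at $z$ is $\sum_\tau a_\tau(z)\,\Pi^n_z\tau(z)$. As $\Pi_z^n\ci(\tau_e)(z)=0$, formula \eqref{rec} shows that $\Pi^n_z\tau(z)$ equals $w_T(z)$ if $\tau=T$ is undecorated, and vanishes otherwise. Every tree with $c^n_T\ne0$ belongs to $\ct$, so $u$ solves \eqref{reneq}.
\end{proof}

\begin{remark}
Theorem \ref{sharp} concerns the $K$-rough path, and we make no claim about the solutions when $2H_1+H_2\le\frac54$. In related models, a vanishing coupling constant has to be introduced beyond such a threshold \cite{Ha24,DG}. We also leave aside global existence, and the identification of $Y$ with an It\^o solution when $H_1=\frac12$ and $H_2<\frac12$.
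\end{remark}

\section{Scale decomposition of the renormalized $K$-rough path}\label{s3}

In this section $\zeta$ is smooth and the constants $c$ are arbitrary. Put $K^{\ge j}=\sum_{\ell\ge j}K_\ell$. For a set $A$ of edges of $T$, let $T\setminus A$ be the collection of the trees obtained by removing these edges. To a tree $S$ we associate the measure $\mathsf w_S:\Phi\mapsto\int w_S(z)\Phi(z,\dots,z)dz$ on $(\R^2)^S$. Our basic objects are the locally finite signed measures on $(\R^2)^T$ given by
\begin{equation}\label{M}
\sm_T^j=\sum_A\ \prod_{e\in A}K^{\ge j}(z_{e_-}-z_{e_+})\bigotimes_{S\in T\setminus A}\mathsf w_S .
\end{equation}
They are supported in $\{\max_v\|z_v-z_o\|\le6\cdot2^{-j}\}$. The marginal of $\sm^j_T$ in the variable $z_o$ has a smooth density $Z_T^j$, which obeys the recursion in \eqref{bphz} with $K^{\ge j}$ in place of $K$. In particular $Z_T^0=Z_T$.

\begin{proposition}\label{cut}
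For all $i\ge0$,
\begin{equation}\label{flow}
\Delta^i_T:=\sm_T^i-\sm_T^{i+1}=\sum_{A\ne\emptyset}\ \prod_{e\in A}K_i(z_{e_-}-z_{e_+})\bigotimes_{S\in T\setminus A}\sm_S^{i+1}.
\end{equation}
Moreover, set $G^j_{x,\sigma}=\Pi_x\ci(\sigma)-K^{\ge j}*\Pi_x\sigma$ for $\sigma\in\ct$. Then for all $\tau\in\ct$ and $j\ge0$,
\begin{equation}\label{centre}
\Pi_x\tau(\psi)=\sum_{S\ni o}\sm_S^j\Big(\psi(z_o)\prod_{v\in S}(z_v-x)^{k_v}\prod_{e\in\partial S}G^j_{x,\tau_e}(z_{e_-})\Big).
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{M}, write $K^{\ge i}=K_i+K^{\ge i+1}$ on each edge, and group the terms according to the set of edges carrying $K_i$. This gives \eqref{flow}.

In \eqref{rec}, substitute $\Pi_x\ci(\tau_e)=K^{\ge j}*\Pi_x\tau_e+G^j_{x,\tau_e}$, and apply \eqref{rec} again to $\Pi_x\tau_e$ each time the first summand is chosen. A term of the full expansion is described by the subtree $S\ni o$ of the vertices that have been visited, and by a partition of $S$ into subtrees. Edges between two blocks carry $K^{\ge j}$, and edges of $\partial S$ carry $G^j$. Summing over the partitions gives \eqref{centre}.
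\end{proof}

\begin{proof}[Proof of Lemma \ref{renorm}]
Define $\boldsymbol\Pi\tau(\psi)=\sm_T^0(\psi(z_o)\prod_vz_v^{k_v})$ for $\tau\in\ct$. Extend $\boldsymbol\Pi$ multiplicatively to $\cu$ by $\boldsymbol\Pi X^k(z)=z^k$ and $\boldsymbol\Pi\ci(\tau)=K*\boldsymbol\Pi\tau$. By \eqref{integ}, $G^0_{x,\sigma}$ is a polynomial of degree less than $|\sigma|+2$. We can therefore define $\mathsf F_x\in\mathcal G$ by $\mathsf F_xX=X-x$ and $\mathsf F_x\ci(\sigma)=\ci(\mathsf F_x\sigma)+G^0_{x,\sigma}(X)$.

Expanding $\mathsf F_x\tau$ by multiplicativity, we see that \eqref{centre} with $j=0$ reads $\Pi_x\tau=\boldsymbol\Pi\mathsf F_x\tau$. This identity extends to $\cu$. Hence $\Gamma_{xy}=\mathsf F_x^{-1}\mathsf F_y$ satisfies the $K$-Chen relations. The analytic bounds follow from Lemma \ref{det}, whose right-hand side is finite when $\zeta$ is smooth.
\end{proof}

To measure the size of $\sm_T^j$, fix a radius $R$ and an integer $r$. Let $\cb_{j,y}$ be the set of smooth functions $\Phi$ on $(\R^2)^T$ which are supported in $\{\max_v\|z_v-y\|\le R2^{-j}\}$ and satisfy $|\partial^k\Phi|\le2^{j(3+|k|)}$ for $|k|\le r$. We set
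\[
\|\sm\|_{j,y}=\sup_{\Phi\in\cb_{j,y}}|\sm(\Phi)| .
\]

\section{Convergence of the decomposition}\label{s4}

Assume \eqref{H}, and introduce the exponent
\[
\theta=3-2\max(H_1,\tfrac12)-\max(H_2,\tfrac12),
\]
which will measure the gain due to averaging. One has $\beta_0+\theta=2-(1-2H_1)_+-(\frac12-H_2)_+$. The sum of the two positive parts is less than $\frac14$ if both are non-zero, and less than $\frac12$ if only the second is. If only the first is non-zero, it is less than $H_2-\frac14<\frac34$. Hence $\beta_0+\theta>\frac54$, and $\beta_0+\theta>\frac32$ when $H_1>\frac14$.

For $\kappa>0$, put
\[
h_i=H_i-\kappa,\qquad\beta=2h_1+h_2-1,\qquad\gamma_T=N_T\beta-2 .
\]
We fix $\kappa$ so small that $h_1,h_2>0$, that $\beta>\alpha+2>\frac14$, and that $\gamma_T>0$ whenever $N_T\beta_0>2$. We also require $\beta+\theta>\frac54$ and, if $d\ge2$, $h_1>\frac14$ and $\beta+\theta>\frac32$. It follows that
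\begin{equation}\label{count}
\gamma_T+\theta>0\ \text{ if }N_T\ge4,\text{ or if }N_T=3\text{ and }d\ge2;\qquad\gamma_T+\theta+1>0\ \text{ if }N_T\ge2 .
\end{equation}

Consider the two densities
\[
\mu_*(p)=|\xi|^{1-2h_1}|\eta|^{1-2h_2},\qquad\bar\mu(p)=\mu_*(p)\,(1\wedge|\xi|)^{-2\kappa}(1\wedge|\eta|)^{-2\kappa}.
\]
Then $\mu_*\le\bar\mu$ and $\jp p^{2\kappa}\mu\lesssim\bar\mu$. Let $\cn$ be the class of smooth noises with $\nu_a\le\bar\mu$ for all $a$. By homogeneity, the bounds that we prove on $\cn$ extend to $\lambda\cn$ for each fixed $\lambda$. The rescaled noise
\[
\zeta^{[j]}(z)=2^{j(\beta-2)}\zeta(2^{-2j}z_0,2^{-j}z_1)
\]
has spectral densities $2^{j(2\beta-1)}\nu_a(2^{2j}\xi,2^j\eta)$. This transformation leaves $\mu_*$ invariant, and so it maps $\cn$ into itself for $j\ge0$.

The main estimate is the following one, in which $\sm_T^j$ is built with the constants $c(\zeta)$.

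\begin{proposition}\label{key}
For every tree $T$ there is an integer $r$ such that, for all $R$ and $q\ge1$,
\[
\E\big[\|\sm_T^j\|_{j,y}^q\big]^{1/q}\lesssim2^{-j\gamma_T},
\]
uniformly over $\zeta\in\cn$, $j\ge0$ and $y\in\R^2$.
\end{proposition}

We first show how it implies the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A$ be the quantity appearing in Lemma \ref{det}. After increasing $R$ by one, the supremum over $y$ in $\mathcal A$ can be restricted to $O(2^{3j})$ points of the lattice $\Lambda_j=2^{-2j}\Z\times2^{-j}\Z$. Proposition \ref{key} then gives $\E[\mathcal A^q]\lesssim\sum_j2^{3j}2^{-jq(\beta-\alpha-2)}$, which is finite for large $q$. Therefore
\begin{equation}\label{unif}
\sup_{\zeta\in\cn}\E\big[\|\widehat{\mathbf X}(\zeta)\|^q_{\alpha;\fk}\big]<\infty\qquad\text{for all }q\ge1 .
\end{equation}

Suppose now that $\zeta$ and $\zeta'$ are such that $\zeta+s\zeta'\in\lambda\cn$ for all $s\in[0,1]$. By \eqref{bphz}, $c_T(\zeta+s\zeta')$ is a polynomial in $s$ of degree at most $N_T$. Hence both components of $\widehat{\mathbf X}(\zeta+s\zeta')$ are polynomials in $s$, of degree bounded by a fixed integer $N$. For such a polynomial $\mathsf P$ and any seminorm, Lagrange's formula yields
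\[
\|\mathsf P(s)-\mathsf P(0)\|\lesssim s\max_{0\le l\le N}\|\mathsf P(l/N)\|,\qquad s\in[0,1].
\]
Combined with \eqref{unif}, this shows that
\begin{equation}\label{lip}
\E\big[\|\widehat{\mathbf X}(\zeta+s\zeta');\widehat{\mathbf X}(\zeta)\|^q_{\alpha;\fk}\big]^{1/q}\lesssim_\lambda s .
\end{equation}

Let $(m_n)$ and $(\tilde m_n)$ be admissible, and let $n'\ge n$. By \eqref{adm}, $|\tilde m_{n'}-m_n|\lesssim2^{-\kappa n}\jp p^\kappa$. Thus \eqref{lip} applies, with $\lambda$ independent of $n$ and $n'$, to
\[
\zeta=m_n(D)\dot B,\qquad\zeta'=2^{\kappa n}(\tilde m_{n'}-m_n)(D)\dot B,\qquad s=2^{-\kappa n}.
\]
So $\widehat{\mathbf B}^n$ is a Cauchy sequence with the announced rate, and its limit does not depend on the approximation. Almost sure convergence follows from the Borel--Cantelli lemma.
\end{proof}

The rest of the section proves Proposition \ref{key}, by induction on $N_T$. The integer $r$ will be increased finitely many times. By stationarity we take $y=0$. It is enough to show that
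\begin{equation}\label{goal}
\|\sm_T^j(\Phi)\|_{L^2(\Omega)}\lesssim2^{-j\gamma_T}
\end{equation}
uniformly over deterministic $\Phi\in\cb_{j,0}$. Indeed, hypercontractivity then gives the same bound in $L^q(\Omega)$. To put the supremum inside the expectation, rescale $\Phi$ to unit scale and expand it in Fourier series on a larger box, multiplied by a fixed cut-off. For a large enough $r$, the decay of the coefficients compensates the polynomial growth of the bounds for the individual modes.

For a single vertex, $\sm_T^j(\varphi_0^j)=2^{-j\gamma_T}\zeta_a^{[j]}(\varphi)$, and \eqref{goal} holds because $\|\varphi\|_{\bar\mu}\lesssim1$. From now on $N_T\ge2$, and the proposition is assumed for all smaller trees.

\subsection{Estimation of one increment}

\begin{lemma}\label{incr}
Let $i\ge j$, $M=2^{i-j}$ and $m\in\{0,1,2\}$. Let $\Upsilon$ be a smooth function on $(\R^2)^T$ which vanishes unless $\|z_o\|\le R2^{-j}$, and such that
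\begin{equation}\label{order}
|\partial^k\Upsilon(z)|\lesssim M^{-m}\,2^{3j+i|k|}\qquad\text{for }|k|\le r\text{ and }\max_v\|z_v-z_o\|\le8\cdot2^{-i}.
\end{equation}
Then, uniformly over $\zeta\in\cn$,
\[
|\E\Delta_T^i(\Upsilon)|\lesssim M^{-m}\,2^{-i\gamma_T},\qquad\Var\big(\Delta^i_T(\Upsilon)\big)^{1/2}\lesssim M^{-m-\theta}\,2^{-i\gamma_T}.
\]
\end{lemma}

\begin{proof}
\emph{One box.} Let $\Phi\in\cb_{i,y}$ and consider the term of \eqref{flow} indexed by $A$. The derivatives of order $k$ of $\Phi\prod_{e\in A}K_i(z_{e_-}-z_{e_+})$ are bounded by a multiple of $2^{-2i|A|}\,2^{3i(|A|+1)+i|k|}$. The collection $T\setminus A$ consists of $|A|+1$ trees, all smaller than $T$. We apply the measures $\sm_S^{i+1}$ one after the other, which is possible if $r$ exceeds the sum of their orders. The term is then bounded by a multiple of $2^{-2i|A|}\prod_S\|\sm_S^{i+1}\|_{i+1,y}$, with radius $2R$. Since $2|A|+\sum_S\gamma_S=\gamma_T$, H\"older's inequality and the induction hypothesis give
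\begin{equation}\label{box}
\|\Delta_T^i(\Phi)\|_{L^2(\Omega)}\lesssim2^{-i\gamma_T}.
\end{equation}

\emph{The expectation.} Choose smooth functions $\chi_y$, $y\in\Lambda_i$, whose sum is $1$ on the support of $\Delta^i_T$. We take for $\chi_y$ a partition of unity at scale $2^{-i}$ in the variable $z_o$, multiplied by a cut-off to the region in \eqref{order}. Then $\chi_y\Upsilon$ belongs to a fixed multiple of $M^{-3-m}\cb_{i,y}$, and it vanishes unless $y$ lies in a rectangle of $O(M^2)\times O(M)$ lattice points. By \eqref{box}, the variables $V_y=\Delta_T^i(\chi_y\Upsilon)$ satisfy
\begin{equation}\label{V}
\|V_y\|_{L^2(\Omega)}\lesssim\varepsilon:=M^{-3-m}2^{-i\gamma_T},\qquad\text{uniformly over }\zeta\in\cn .
\end{equation}
Summing over $y$ proves the first bound.

\emph{The variance.} Freeze the constants $c$ and regard $V_y$ as a polynomial functional of $\zeta^{[i]}$. Let $g_{y,a}$ be its Fr\'echet derivative with respect to $\zeta_a^{[i]}$. This is a smooth function, as one sees by expressing the other variables relative to the differentiated vertex. It is supported in a box of bounded size around the point $(2^{2i}y_0,2^iy_1)\in\Z^2$. Since $\zeta^{[i]}\in\cn$, the Gaussian Poincar\'e inequality and Lemma \ref{orth} give
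\begin{equation}\label{poinc}
\Var\Big(\sum_yV_y\Big)\le\sum_a\E\Big\|\sum_yg_{y,a}\Big\|_{\bar\mu}^2\lesssim M^{6-2\theta}\max_{y,a}\E\|g_{y,a}\|^2_{\mu_*}.
\end{equation}

To bound the last norm, let $\zeta'$ be a smooth noise independent of $\zeta$, with spectral densities $\mu_*\mathbf 1_{\{|p|\le\rho\}}$. Let $\mathsf P(s)$ be the variable $V_y$ built from $\zeta+s\zeta'$ and from the constants $c(\zeta+s\zeta')$. It is a polynomial in $s$ of degree at most $N_T$. For $s\in[0,1]$ we have $\zeta+s\zeta'\in2\cn$, so $\|\mathsf P(s)\|_{L^2(\Omega)}\lesssim\varepsilon$ by \eqref{V}. Lagrange's formula then gives $\|\mathsf P'(0)\|_{L^2(\Omega)}\lesssim\varepsilon$, uniformly in $\rho$.

The law of $\zeta+s\zeta'$ is even in $s$, so the constants do not contribute to $\mathsf P'(0)$. Hence $\mathsf P'(0)=\sum_a\zeta_a'^{[i]}(g_{y,a})$. As $\rho\to\infty$, the spectral density of $\zeta_a'^{[i]}$ increases to $\mu_*$. By independence and monotone convergence, $\sum_a\E\|g_{y,a}\|^2_{\mu_*}\lesssim\varepsilon^2$. Inserting this in \eqref{poinc} proves the second bound.
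\end{proof}

Now fix $\Phi\in\cb_{j,0}$, set $\psi(z)=\Phi(z,\dots,z)$, and write $\Phi=\Phi_0+\Phi_1+\Phi_2$ with
\[
\Phi_0=\psi(z_o),\qquad\Phi_1=\sum_v(z_{v,1}-z_{o,1})\,(\partial_{z_{v,1}}\Phi)(z_o,\dots,z_o).
\]
By Taylor's formula, for all $i\ge j$, condition \eqref{order} holds with $m=0$ for $\Phi$ and $\Phi_0$, with $m=1$ for $\Phi_1+\Phi_2$, and with $m=2$ for $\Phi_2$.

For a fixed smooth noise, the terms with $A\ne\emptyset$ in \eqref{M} tend to zero as the scale index goes to infinity, because $\|K^{\ge i}\|_{L^1}\to0$. Thus, for any of these functions $\Upsilon$, we have in $L^2(\Omega)$
\begin{equation}\label{tele}
\sm_T^j(\Upsilon)=-c_T\int\Upsilon(z,\dots,z)\,dz+\sum_{i\ge j}\Delta^i_T(\Upsilon).
\end{equation}

\subsection{The expectation}
Let $e^i_T=\E Z_T^i(0)$. Apply Lemma \ref{incr} with $j=i$ to $\varphi_0^i(z_o)$, where $\int\varphi=1$. This gives $|e_T^i-e_T^{i+1}|\lesssim2^{-i\gamma_T}$. If $N_T\beta_0\le2$, then $\gamma_T<0$ and $e_T^0=0$, and we sum over $i<j$. Otherwise $\gamma_T>0$ and $e^i_T\to-c_T=0$, and we sum over $i\ge j$. In both cases
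\begin{equation}\label{mean}
|e_T^j|\lesssim2^{-j\gamma_T},
\end{equation}
which controls $\E\sm_T^j(\Phi_0)=e_T^j\int\psi$.

The measure $\E\sm^j_T$ is invariant under simultaneous translations of its variables, so
\[
\E\sm_T^j\big(f(z_o)(z_{v,1}-z_{o,1})\big)=C_v\int f
\]
for some constant $C_v$. It is also invariant under spatial reflection, which forces $C_v=0$. Hence $\E\sm_T^j(\Phi_1)=0$.

Finally $\Phi_2$ vanishes on the diagonal, and $\gamma_T+2>0$. So \eqref{tele} and Lemma \ref{incr} give
\[
|\E\sm_T^j(\Phi_2)|\lesssim\sum_{i\ge j}2^{-2(i-j)}2^{-i\gamma_T}\lesssim2^{-j\gamma_T}.
\]
Altogether, $|\E\sm_T^j(\Phi)|\lesssim2^{-j\gamma_T}$.

\subsection{The fluctuations}
If $\gamma_T+\theta>0$, then by \eqref{tele} and Lemma \ref{incr},
\[
\Var\big(\sm_T^j(\Phi)\big)^{1/2}\lesssim\sum_{i\ge j}2^{-\theta(i-j)}2^{-i\gamma_T}\lesssim2^{-j\gamma_T},
\]
and \eqref{goal} follows. By \eqref{count}, we are left with the cases $N_T=2$ and ($N_T=3$, $d=1$).

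In these cases the same argument with $m=1$ applies to $\Phi_1+\Phi_2$, since $\gamma_T+\theta+1>0$. It remains to bound the variance of $\sm_T^j(\Phi_0)=Z_T^j(\psi)$. By scaling,
\[
Z^j_T(2^{-2j}z_0,2^{-j}z_1)=2^{-j\gamma_T}\widetilde Z_T(z),
\]
where $\widetilde Z_T$ is given by the recursion in \eqref{bphz} with the kernel $K$, the noise $\zeta^{[j]}\in\cn$ and the constants $2^{j\gamma_S}c_S$. By \eqref{mean}, the expectation of $\widetilde Z_S(0)$ is uniformly bounded when $N_S=2$. The next lemma therefore completes the proof of Proposition \ref{key}.

\subsection{Second and third orders}

\begin{lemma}\label{low}
Let $\zeta\in\cn$, and let $\psi$ be supported in a fixed ball, with $\|\psi\|_{\mathcal C^r}\le1$ for a large enough $r$.

\noindent$(i)$ One has $\Var\big((\zeta_a\,K*\zeta_{a'})(\psi)\big)\lesssim1$ for all colours $a,a'$.

\noindent$(ii)$ Let $d=1$, $c\in\R$ and $b=\E[(\zeta\,K*\zeta)(0)]-c$. Then $\Var Z(\psi)\lesssim1+b^2$ for both fields
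\[
Z=\zeta\,(K*\zeta)^2-2c\,K*\zeta,\qquad Z=\zeta\,K*(\zeta\,K*\zeta-c)-c\,K*\zeta .
\]
\end{lemma}

\begin{proof}
Let $\mathsf L(p)=\imath\xi+\eta^2$. As $K$ has compact support and differs from the heat kernel by a smooth function,
\begin{equation}\label{hatK}
\mathsf L\hk=1-\varrho\ \text{ with }\varrho\text{ a Schwartz function},\qquad|\partial^k\hk(p)|\lesssim\jp p^{-2-|k|}.
\end{equation}
We shall also use the bound
\begin{equation}\label{L1}
\int\jp p^{-4}\bar\mu(p)\,dp<\infty,
\end{equation}
which holds because the dyadic shell $\jp p\approx\lambda$ contributes $O(\lambda^{-2\beta})$. Below, $C$ denotes a fixed exponent that may change from line to line.

\smallskip
\emph{The first chaos in $(ii)$.} By Wick's formula, this component is $\mathsf m(D)\zeta$. For the first field, $\mathsf m=\int|\hk|^2\nu+2b\hk$. For the second one, since $\hk(0)=0$,
\[
\mathsf m(p)=\hk(p)\Big\{b+\int\big[\hk(p'+p)-\hk(p')\big]\nu(p')dp'\Big\}+\int\hk(p')\hk(p'+p)\nu(p')dp' .
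\]
Both $\hk$ and $\nu$ are even in $\eta$. In the first integral we may thus replace $\hk(p'+p)$ by the average of $\hk(p'+(\xi,\pm\eta))$. This removes the term which is linear in $\eta$, and by \eqref{hatK} the bracket becomes $O(\jp p^C\jp{p'}^{-4})$. So \eqref{L1} gives $|\mathsf m(p)|\lesssim(1+|b|)\jp p^C$ in both cases, which is enough.

\smallskip
\emph{The highest chaos, for one colour.} Let $N\in\{2,3\}$ be the order and $P=p_1+\dots+p_N$. The variance of the component of order $N$ is at most a constant times
\begin{equation}\label{top}
\int|\widehat\psi(P)|^2\,|\Sigma(p_1,\dots,p_N)|^2\prod_l\bar\mu(p_l)\,dp_l,
\end{equation}
where $\Sigma$ is the symmetrization of $\hk(p_1)$, of $\hk(p_1)\hk(p_2)$, or of $\hk(p_1)\hk(p_1+p_2)$, according to the field.

Put $E_N=\sum_i\prod_{l\ne i}\hk(p_l)$. By \eqref{hatK},
\[
E_N=\Big(\sum_i\mathsf L(p_i)\Big)\prod_l\hk(p_l)+\sum_i\varrho(p_i)\prod_{l\ne i}\hk(p_l).
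\]
The time frequencies enter $\sum_i\mathsf L(p_i)$ only through their sum, and this is the cancellation we need:
\begin{equation}\label{E}
|E_N|\lesssim\Big(\jp P^2+\sum_i\eta_i^2\Big)\prod_l\jp{p_l}^{-2}.
\end{equation}
In the first two cases $\Sigma=E_N/N$. In the third one, with $\{i,l,l'\}=\{1,2,3\}$,
\[
6\Sigma=\sum_i\hk(P-p_i)\,E_2(p_l,p_{l'})=-2E_3+\sum_iE_2(P-p_i,p_i)\,E_2(p_l,p_{l'}).
\]
By \eqref{E}, the product in the last sum is bounded by a multiple of
\[
\jp P^C\,\frac{1+\eta_i^2}{\jp{p_i}^4}\cdot\frac{\jp{p_i}^2+\eta_l^2+\eta_{l'}^2}{\jp{p_l}^2\jp{p_{l'}}^2},
\]
and $1+\eta_i^2\le\jp{p_i}^2$. So in all three cases $|\Sigma|\lesssim\jp P^C(1+\sum_i\eta_i^2)\prod_l\jp{p_l}^{-2}$. Using $|\eta_i|\le\jp P+\sum_{l\ne i}|\eta_l|$, we obtain
\[
|\Sigma|\lesssim\jp P^C\prod_l\jp{p_l}^{-2}\sum_{i\ne i'}(1+|\eta_i|)(1+|\eta_{i'}|).
\]

Let $g(p)=(1+|\eta|)^2\jp p^{-4}\bar\mu(p)$ and $g_k=\int_{k+[0,1]^2}g$ for $k\in\Z^2$. For large $r$ we have $|\widehat\psi(P)|^2\jp P^{2C}\lesssim(1+|P|)^{-3}$. When $N=3$, we integrate the third variable last, using \eqref{L1}. Thus \eqref{top} is bounded by a multiple of
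\begin{equation}\label{young}
\sup_{p''}\iint\frac{g(p)g(p')}{(1+|p+p'+p''|)^3}\,dp\,dp'\lesssim\sum_{k\in\Z^2}g_k^2,
\end{equation}
where we used Young's inequality on $\Z^2$. The integral of $\bar\mu$ over $k+[0,1]^2$ is of order $(1+|k_0|)^{1-2h_1}(1+|k_1|)^{1-2h_2}$. Hence, for dyadic $\lambda\ge2$, the shell $\jp k\approx\lambda$ contributes to the last sum at most a multiple of
\[
\lambda^{-8}\big(\lambda^{6-8h_1}+\log\lambda\big)\lambda^{7-4h_2}=\lambda^{1-4\beta}+\lambda^{-1-4h_2}\log\lambda .
\]
This is summable since $\beta>\frac14$.

\smallskip
\emph{Two different colours.} Here $d\ge2$, so that $h_1>\frac14$. The variance equals
\[
\iint|\widehat\psi(p+p')|^2|\hk(p)|^2\nu_{a'}(p)\nu_a(p')\,dp\,dp' .
\]
As $\jp p^{-2}\le\jp{p+p'}^2\jp{p'}^{-2}$, it is bounded by \eqref{young} with $g=\jp p^{-2}\bar\mu$. A shell now contributes at most a multiple of
\[
\lambda^{-4}\big(\lambda^{6-8h_1}+\log\lambda\big)\big(\lambda^{3-4h_2}+\log\lambda\big),
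\]
which is summable because $\beta>\frac14$ and $h_1>\frac14$.
\end{proof}

\section{Skorohod representation and optimality}\label{s5}

\begin{proof}[Proof of Theorem \ref{sko}$(i)$]
Set $u_n=\psi\,\Pi_x^n\sigma$ and $u=\psi\,\widehat\Pi_x\sigma$. Since $H_1>\frac14$, the results of Section \ref{s4} hold for $d=2$. Let $\dot B'$ be an independent copy of $\dot B$, and consider the smooth noise $(\dot B^n,m_l(D)\dot B')$. Give colour $2$ to the root of $\tau$ and colour $1$ to its other vertices. A subtree containing the root then has exactly one vertex of colour $2$, so its constant vanishes. By \eqref{rec}, the corresponding component of the $K$-rough path, tested against $\psi$, equals $(m_l(D)\dot B')(u_n)$.

We apply \eqref{lip} as in the proof of Theorem \ref{main}, changing only the first noise. For $n'\ge n$, and uniformly in $l$, this gives
\[
\E\|u_{n'}-u_n\|^2_{|m_l|^2\mu}\lesssim2^{-2\kappa n}.
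\]
Letting $l\to\infty$, Fatou's lemma shows that $(u_n)$ is a Cauchy sequence in $L^2(\Omega;\ch)$. Its limit is $u$, because $\ch$ embeds continuously into $\mathcal D'(\R^2)$ and $u_n\to u$ almost surely as distributions. By dominated convergence, $m_n(D)^*u_n\to u$ in $L^2(\Omega;\ch)$ as well.

These variables lie in a fixed finite sum of chaoses, where the norms of $L^2(\Omega;\ch)$ and $\mathbb D^{1,2}(\ch)$ are equivalent. Hence $u\in\mathbb D^{1,2}(\ch)$ and $\delta^B(m_n(D)^*u_n)\to\delta^B(u)$ in $L^2(\Omega)$. The product rule for $\delta^B$ reads
\[
\int\dot B^n(z)u_n(z)\,dz=\delta^B\big(m_n(D)^*u_n\big)+\int\big\langle Du_n(z),D\dot B^n(z)\big\rangle_\ch\,dz .
\]
Together with \eqref{rec}, it gives $\Pi_x^n\tau(\psi)=\delta^B(m_n(D)^*u_n)+L^{\tau,n}_x(\psi)$. The last term is a polynomial of degree at most $N_T-2$ in the noise. It converges in $L^2(\Omega)$ because the other two terms do.
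\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} and of Theorem \ref{sko}$(ii)$]
By stationarity we may take $x=0$. The second-chaos kernel of $Q^n_{ab}$ is $m_n(p)m_n(p')f(p,p')$, where
\[
f(p,p')=\hk(p)\big\{\widehat\psi(-p-p')-\widehat\psi(-p')\big\}.
\]
Since $m_n\to1$ pointwise, Fatou's lemma bounds $\liminf_n\Var Q^n_{ab}$ from below by
\[
J_{=}:=\frac12\iint|f(p,p')+f(p',p)|^2\mu(p)\mu(p')\ \text{ if }a=b,\qquad J_{\ne}:=\iint|f(p,p')|^2\mu(p)\mu(p')\ \text{ if }a\ne b .
\]
Note that $J_=\le2J_{\ne}$. Choose a ball $O$ on which $|\widehat\psi(-\cdot)|$ is bounded away from zero, and restrict the integrals to $p+p'\in O$. There, $\widehat\psi(-p)$ and $\widehat\psi(-p')$ decay rapidly as $p\to\infty$.

Consider first the region where $\eta$ is large and $\eta^2\le\xi\le2\eta^2$. By \eqref{hatK},
\[
\hk(p)+\hk(p')=\frac{2\eta^2}{\xi^2+\eta^4}+O(\eta^{-3}),
\]
so that $|f(p,p')+f(p',p)|\gtrsim\eta^{-2}$. Moreover $\mu(p)\mu(p')\approx\eta^{6-8H_1-4H_2}$. Hence
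\[
J_=\gtrsim\int^\infty\eta^{4-8H_1-4H_2}\,d\eta,
\]
and both integrals are infinite when $2H_1+H_2\le\frac54$.

Consider next the region where $\eta$ stays in a unit interval far from the origin and $\xi$ is large. There $|f(p,p')|\gtrsim\xi^{-1}$ and $\mu(p)\mu(p')\approx\xi^{2-4H_1}$. Hence $J_{\neq}\gtrsim\int^\infty\xi^{-4H_1}d\xi$, which is infinite when $H_1\le\frac14$. Since $J_{\ne}=\E\|\psi\,\dot B(K^{(1)}_{0,\cdot})\|_\mu^2$, this proves Theorem \ref{sko}$(ii)$.

Under the assumptions of Theorem \ref{sharp}, we have shown that $\|Q_{ab}^n-c_n\|_{L^2(\Omega)}\to\infty$. The inequality of Carbery and Wright \cite{CW} states that $\mathbb P(|Q|\le\varepsilon\|Q\|_{L^2(\Omega)})\le C\varepsilon^{1/2}$ for every non-zero Gaussian polynomial $Q$ of degree at most two, with a universal constant $C$. Divergence in probability follows.
\end{proof}

\appendix
\section{Two deterministic estimates}

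The first estimate only uses the supports of the functions involved. The notations are those of Section \ref{s4}.

\begin{lemma}\label{orth}
Fix $R$ and let $M\ge1$. Let $(g_y)$ be smooth random functions indexed by the points $y\in\Z^2$ with $|y_0|\le RM^2$ and $|y_1|\le RM$. If each $g_y$ is supported in $y+[-R,R]^2$, then
\[
\E\Big\|\sum_yg_y\Big\|_{\bar\mu}^2\lesssim M^{6-2\theta}\max_y\E\|g_y\|^2_{\mu_*}.
\]
\end{lemma}

\begin{proof}
We start in dimension one. Let $0<h=H-\kappa<H<1$ and $\omega(s)=|s|^{1-2h}(1\wedge|s|)^{-2\kappa}$. Let $g_k$, $|k|\le RM$, be functions on $\R$ with values in a Hilbert space, with $g_k$ supported in $k+[-R,R]$. We claim that
\begin{equation}\label{1d}
\int\Big|\sum_k\widehat g_k\Big|^2\omega\lesssim M^{2\max(H,1/2)}\max_k\int|\widehat g_k(s)|^2|s|^{1-2h}ds .
\end{equation}

Normalize the maximum to be $1$. Let $\chi$ be a smooth cut-off equal to $1$ on $[-R,R]$, and write $\widehat g_k(s)=\int g_k(t)\chi(t-k)e^{-\imath st}dt$. For $|s|\le1$ we have $\int|s'|^{2h-1}|\widehat\chi(s'-s)|^2ds'\lesssim1$. The Plancherel formula and the Cauchy--Schwarz inequality thus give $|\widehat g_k(s)|\lesssim1$ for $|s|\le1$. Consequently, the region $|s|\le1/M$ contributes $O(M^2M^{2H-2})=O(M^{2H})$ to \eqref{1d}.

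It also follows that the $g_k$ are bounded in the Sobolev space $\mathbb H$ with weight $(1+s^2)^{1/2-h}$. Away from the origin, the Fourier transform of this weight is smooth and decays exponentially with all its derivatives. Hence $|\langle g_k,g_l\rangle_{\mathbb H}|\lesssim(1+|k-l|)^{-2}$, and $\|\sum_kg_k\|^2_{\mathbb H}\lesssim M$. For $|s|\ge1/M$ we have $\omega(s)\lesssim M^{(2H-1)_+}(1+s^2)^{1/2-h}$, and \eqref{1d} follows.

Now $\bar\mu=\omega_1\otimes\omega_2$, where $\omega_i$ corresponds to $H=H_i$. Apply \eqref{1d} in the time variable to the functions $\sum_{y_1}g_{(y_0,y_1)}$, with $M^2$ in place of $M$ and with the Hilbert space $L^2(\Omega;L^2(\omega_2))$. Then apply it in the space variable, with the Hilbert space $L^2(\Omega;L^2(|\xi|^{1-2h_1}))$. The resulting power of $M$ is $4\max(H_1,\frac12)+2\max(H_2,\frac12)=6-2\theta$.
\end{proof}

The second estimate controls the $K$-rough path by the measures of Section \ref{s3}.

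\begin{lemma}\label{det}
For every $r$ and every compact set $\fk$, there are $R$, $C$ and a compact set $\fk'$ such that, for all smooth $\zeta$ and all constants $c$,
\[
\|\mathrm{Renorm}(\zeta,c)\|_{\alpha;\fk}\le C(1+\mathcal A)^C,\qquad\mathcal A:=\max_{T\in\ct}\ \sup_{j\ge0,\ y\in\fk'}2^{j(N_T(\alpha+2)-2)}\|\sm_T^j\|_{j,y}.
\]
The maximum is taken over the undecorated trees of $\ct$.
\end{lemma}

\begin{proof}
The implicit constants below are polynomial in $\mathcal A$. We prove by induction on $N_T$ that, for any fixed radius,
\begin{equation}\label{ind}
|\Pi_x\tau(\psi)|\lesssim2^{-j|\tau|}\qquad\text{for all functions }\psi\in\cb_{j,x}\text{ of one variable}.
\end{equation}
The radius increases at each of the finitely many steps.

Suppose that \eqref{ind} holds for $\sigma\in\ct$. Set $\delta=|\sigma|+2\in(0,2)\setminus\{1\}$, $m=\lceil\delta\rceil$ and $f_i=K_i*\Pi_x\sigma$. Then $|\partial^kf_i(y)|\lesssim2^{-i(\delta-|k|)}$ for $\|y-x\|\lesssim2^{-i}$. Let $\mathrm T_xf_i$ be the Taylor polynomial of $f_i$ at $x$ of degree less than $\delta$. By \eqref{integ},
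\[
G^j_{x,\sigma}=\sum_{i<j}(f_i-\mathrm T_xf_i)-\sum_{i\ge j}\mathrm T_xf_i .
\]
For $\|y-x\|\lesssim2^{-j}$, Taylor's formula gives
\[
|\partial^kG^j_{x,\sigma}(y)|\lesssim2^{j|k|}\Big\{\sum_{i<j}2^{-i\delta}2^{-m(j-i)}+\sum_{i\ge j}2^{-i\delta}2^{(m-1)(i-j)}\Big\}\lesssim2^{j|k|}2^{-j\delta},
\]
since $m-1<\delta<m$.

We apply this to $\sigma=\tau_e$. Near the support of $\sm^j_S$, the test function in \eqref{centre} then coincides with an element of $\cb_{j,x}$, multiplied by a factor of order
\[
\prod_{v\in S}2^{-j|k_v|}\prod_{e\in\partial S}2^{-j(|\tau_e|+2)}.
\]
Since
\[
|\tau|=N_S(\alpha+2)-2+\sum_{v\in S}|k_v|+\sum_{e\in\partial S}(|\tau_e|+2),
\]
we obtain \eqref{ind} for $\tau$.

The remaining bounds follow from two facts proved in \cite{Ha14}, both with polynomial constants. First, once $\Gamma$ is bounded on a sector, the norm of $\Pi$ on that sector is controlled by testing against a single compactly supported scaling function, which may be chosen as regular as we wish \cite[Proposition 3.32]{Ha14}. Second, the bounds for $\Pi$ and $\Gamma$ on $\ci(\tau)$ follow from those on the sector generated by $\tau$, provided no tree has an integer degree \cite[Theorem 5.14 and its proof]{Ha14}.

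We argue by induction on the number of vertices. By multiplicativity, $\Gamma$ is bounded on $\tau=\Xi_aX^k\prod\ci(\tau_i)$, since the $\tau_i$ are smaller trees. The first fact and \eqref{ind} then bound $\Pi$ on $\tau$, and the second fact bounds $\Pi$ and $\Gamma$ on $\ci(\tau)$. For a product $\sigma\in\cu$, the bound on $\Gamma$ follows from multiplicativity. So does the bound on $\Pi$, because $\Pi_x\sigma(y)$ is the coefficient of $\mathbf 1$ in $\Gamma_{yx}\sigma$.
\end{proof}

\end{document}
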